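\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{\mathrm{gap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Short proofs for sandpiles]{Short proofs for sandpiles on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
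We give short proofs of the theorems of Hough, Jerison and Levine on cutoff and the spectral gap for the sandpile chain on $(\zed/m\zed)^2$, and on the density of a stabilizing i.i.d.~sandpile on $\zed^2$. A compactness argument replaces their exponential sum estimates, and the function that determines the mixing time is found by hand rather than by computer search. In the density bound, the moment of order $2/3$ is improved to a first moment. No asymptotics for the Green's function are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stabilization of random sandpiles}
Let $\Delta g(x)=4g(x)-\sum_{y\sim x}g(y)$ be the Laplacian of the square lattice. A \emph{sandpile} $\sigma:\zed^2\to\zed_{\ge0}$ assigns a number of grains to each site. A site with four or more grains may \emph{topple}, sending one grain to each neighbor. The sandpile \emph{stabilizes} if all heights can be brought to at most $3$ with finitely many topplings at each site. In that case the toppling counts $w:\zed^2\to\zed_{\ge 0}$ satisfy $\sigma-\Delta w\le3$, and this is all that we use.

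\begin{theorem}\label{density}
There is a constant $d>0$ with the following property. If a sandpile $\sigma$ on $\zed^2$ has i.i.d.~heights and stabilizes almost surely, and $X,X'$ are independent copies of $\sigma(0)$, then
\[
\E[\sigma(0)]\le 3-d\,\E|X-X'|.
\]
\end{theorem}

Hough, Jerison and Levine \cite[Theorem 1]{HJL} proved the bound $3-\min(c,d\,\E[|X-X'|^{2/3}])$. Theorem \ref{density} implies theirs, since $|k|\ge|k|^{2/3}$ for integers $k$.

\subsection{Cutoff on the torus}
On $\bT_m=(\zed/m\zed)^2$, make the origin a sink, which never topples and absorbs every grain it receives. Let $\sS_m$ be the set of stable configurations $\bT_m\setminus\{0\}\to\{0,1,2,3\}$. One step of the \emph{sandpile chain} drops a grain on a uniform site of $\bT_m$ and topples until the configuration is stable. Write $P_m$ for the transition kernel, $\sR_m\subset\sS_m$ for the recurrent states, and $\bU_{\sR_m}$ for the uniform law on $\sR_m$. The constant $\gamma$ in the next two theorems is defined in \eqref{gamma} below.

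\begin{theorem}[{\cite[Theorem 2]{HJL}}]\label{cutoff}
Let $t_m=\gamma^{-1}m^2\log m$ and fix $0<\epsilon<1$. As $m\to\infty$,
\begin{align*}
\min_{\sigma\in\sS_m}\bigl\|P_m^{\lceil(1-\epsilon)t_m\rceil}\delta_\sigma-\bU_{\sR_m}\bigr\|_{\TV}&\to1,\\
\max_{\sigma\in\sS_m}\bigl\|P_m^{\lfloor(1+\epsilon)t_m\rfloor}\delta_\sigma-\bU_{\sR_m}\bigr\|_{\TV}&\to0.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{HJL}}]\label{gap}
The absolute spectral gap of the chain on $\sR_m$ is $\gap_m=(\gamma+o(1))/m^2$.
\end{theorem}

\subsection{Functions harmonic modulo 1}
A real function $\xi$ on $\zed^2$ or $\bT_m$ is \emph{harmonic modulo $1$} if $\Delta\xi$ takes integer values. Its \emph{energy} is
\[
f(\xi)=\sum_x h(\xi_x),\qquad h(t)=1-\cos2\pi t.
\]
Our basic example is the mixed second difference of the Green's function of $\zed^2$,
\begin{equation}\label{xistar}
\xi^*(j,l)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{(1-e^{is})(1-e^{it})}{4-2\cos s-2\cos t}\,e^{i(js+lt)}\,ds\,dt.
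\end{equation}
We set
\begin{equation}\label{gamma}
\gamma=f(\xi^*).
\end{equation}
This is the series that \cite[Appendix B]{HJL} evaluates as $2.868114013(4)$, so that $\gamma^{-1}=0.348661174(3)$. We quote these decimals and have not recomputed them. The proofs use only the exact formula \eqref{gamma} and the bounds $0<\gamma<2.871$, which we prove.

\begin{theorem}\label{extremal}
If $\xi:\zed^2\to\bR$ is harmonic modulo $1$ and not integer valued, then $f(\xi)\ge\gamma$. Equality holds only when $\xi$ is congruent modulo $1$ to a translate of $\pm\xi^*$.
\end{theorem}

In \cite{HJL} the minimizer is identified by a computer search through nonlinear programs. The proof given here can be checked with a pocket calculator.

\subsection{Discussion of method}
The eigenvalues of the chain are indexed by functions $\eta$ on $\bT_m$ that are harmonic modulo $1$, and have modulus $1-f(\eta)/m^2$. For the upper bound in Theorem \ref{cutoff} one must show that separated parts of $\supp\Delta\eta$ each contribute nearly $\gamma$ to $f(\eta)$. In \cite{HJL} this is done by splitting $\eta$ into the field of one cluster and the field of all the others, and then controlling the latter by a local limit theorem, clustering algorithms and van der Corput's inequality.

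We do not split $\eta$. The functions $\zed^2\to[-\frac12,\frac12]$ that are harmonic modulo $1$, but not harmonic at the origin, form a compact set. Each has energy at least $\gamma$, so each has energy nearly $\gamma$ within one fixed ball. The upper bound then follows by packing such balls. For the lower bound, Parseval's identity shows that all but $O(\log^4m)$ translates of $\xi^*$ are nearly uncorrelated with $\xi^*$, which is enough for a second moment argument.

For Theorem \ref{density}, we follow \cite{HJL} in computing the characteristic function of a toppling invariant before and after toppling. The invariant used there is summable, which requires a third difference of the Green's function. We estimate in mean square on a finite torus. This allows the second difference $\xi^*$, makes all sums finite, and gives the better exponent.

\subsection{Historical review}
The group structure of recurrent sandpiles is due to Dhar \cite{D90}, and toppling invariants were studied by Dhar, Ruelle, Sen and Verma \cite{DRSV}. Jerison, Levine and Pike \cite{JLP} described the spectrum of the sandpile chain on a general graph. From \cite{HJL} we keep the encoding of a frequency by an integer Laplacian, the plan of counting frequencies by separated pieces, and the test statistic built from translates. The second moment method goes back to Diaconis and Shahshahani \cite{DS}. Conservation of density is due to Fey, Meester and Redig \cite{FMR}, and the least action principle is from Fey, Levine and Peres \cite{FLP}. We reprove the easy cases of both that we need.

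Hough and Son \cite{HS1,HS2} extended the torus results to periodic tilings, again using van der Corput's method and computer searches. Those searches, like the one in \cite{HJL}, bound the energy below by local optimization problems. Step 1 of our proof of Theorem \ref{extremal} is an explicit dual solution of a problem of this kind. Recently Blachar, Hermon and Salez \cite{BHS} gave a general criterion for cutoff of continuous time walks on abelian groups. It gives cutoff for walks like ours once the orders of the gap and the mixing time are known, but it does not locate the cutoff.

Apart from textbook analysis, we use without proof only the standard facts on the sandpile group recalled at the start of Section \ref{group}. The classification of $\ell^p$ functions harmonic modulo $1$ in \cite[Theorem 4]{HJL} is neither used nor reproved.

\subsection*{Organization}
Section \ref{conventions} collects the properties of $\xi^*$. Theorems \ref{extremal} and \ref{density} are proved in Sections \ref{minimizer} and \ref{stabilization}, independently of each other. Section \ref{group} treats the sandpile group and the time to reach it. Sections \ref{spectral} and \ref{mixing} prove Theorems \ref{gap} and \ref{cutoff}.

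\section{Function spaces and conventions}\label{conventions}

We write $e(t)=e^{2\pi it}$, and $A\ll B$ for $A=O(B)$. The indicator of a site $x$ is $\e_x$, the ball of radius $R$ about $x$ in the graph distance is $B_R(x)$, and $\langle g,g'\rangle=\sum_xg_xg'_x$ for real functions. Throughout, $m$ is large. We often use that $h(t)\le2\pi^2t^2$ for all $t$, and that $h(t)/t^2$ decreases on $(0,\frac12]$, where it is at least $8$.

The Fourier transform is $\hat g(\theta)=\sum_xg_xe^{-ix\cdot\theta}$. Here $\theta=(s,t)$ lies in $(\bR/2\pi\zed)^2$ for functions on $\zed^2$, and in its subgroup of $m$-torsion points for functions on $\bT_m$. The Laplacian multiplies $\hat g$ by
\[
\lambda(\theta)=|1-e^{is}|^2+|1-e^{it}|^2\in[0,8].
\]
In particular $\Delta$ is injective on $\ell^2(\zed^2)$, and $\|\Delta g\|_2^2\le8\langle g,\Delta g\rangle$.

\subsection{The function $\xi^*$ and its periodic version}
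By \eqref{xistar}, $\widehat{\xi^*}=(1-e^{is})(1-e^{it})/\lambda$, and we put $\widehat{\xi^*}(0)=0$. The inequality of arithmetic and geometric means gives $|\widehat{\xi^*}|\le\frac12$. Thus $\xi^*$ is the unique solution in $\ell^2(\zed^2)$ of
\[
\Delta\xi^*=v^*:=\e_{(0,0)}-\e_{(-1,0)}-\e_{(0,-1)}+\e_{(-1,-1)}.
\]
Let $\xi^m$ be the function on $\bT_m$ whose Fourier transform is the restriction of $\widehat{\xi^*}$. It is the unique solution of $\Delta\xi^m=v^*$ with sum zero. By uniqueness, $\xi^*$ and $\xi^m$ are real, and they are odd under both reflections $j\mapsto-1-j$ and $l\mapsto-1-l$.

\begin{lemma}\label{periodic}
For each integer $k$, $f(k\xi^m)\to f(k\xi^*)$ as $m\to\infty$. Moreover
\begin{equation}\label{rho}
\rho:=\frac1{m^2}\sum_{x\in\bT_m}e(\xi^m_x)=1-\frac{\gamma+o(1)}{m^2}
\end{equation}
is real.
\end{lemma}

\begin{proof}
Regard $\xi^m$ as a function on $\zed^2$ that vanishes outside $(-\frac m2,\frac m2]^2$. Since $\widehat{\xi^*}$ is bounded and continuous away from $0$, convergence of Riemann sums gives $\xi^m\to\xi^*$ pointwise and $\|\xi^m\|_2\to\|\xi^*\|_2$. Hence $\xi^m\to\xi^*$ in $\ell^2$. The first claim follows because $\sqrt{2f(\xi)}=\|e(\xi)-1\|_2$ is Lipschitz on $\ell^2$. The sines in \eqref{rho} cancel by oddness, so $\rho=1-f(\xi^m)/m^2$.
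\end{proof}

\begin{lemma}\label{rows}
We have $f(k\xi^*)\gg|k|$ for $k\in\zed$, and $0<\gamma<2.871$.
\end{lemma}

\begin{proof}
As in the classical evaluation of the potential kernel, we integrate out $t$. For $0<|s|\le\pi$ define $\beta>0$ by $\sinh\frac\beta2=|\sin\frac s2|$. Then $\beta\asymp|s|$ and $\lambda=2\cosh\beta-2\cos t$, so $\frac1{2\pi}\int_{-\pi}^{\pi} e^{ilt}\lambda^{-1}dt=e^{-|l|\beta}/(2\sinh\beta)$. For $l\ge0$, the row $j\mapsto\xi^*(j,l)$ therefore has Fourier transform
\begin{equation}\label{row}
(1-e^{is})\frac{e^{-(l+1/2)\beta}}{2\cosh(\beta/2)},\qquad\text{of modulus}\quad\tanh(\beta/2)\,e^{-(l+1/2)\beta}.
\end{equation}
For $l\ge1$, Fourier inversion and Parseval's identity give
\[
\sup_j|\xi^*(j,l)|\ll l^{-2},\qquad\sum_j\xi^*(j,l)^2\gg\int_0^{1/l}s^2\,ds\gg l^{-3}.
\]
Let $k\ne0$. For a suitable constant $C$ we have $|k\xi^*|\le\frac12$ on all rows $l\ge C\sqrt{|k|}$. These rows contribute $\gg k^2\sum_{l\ge C\sqrt{|k|}}l^{-3}\gg|k|$ to $f(k\xi^*)$. In particular $\gamma>0$.

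The rows $l\ge0$ carry half of $\|\xi^*\|_2^2$. With the substitution $w=\cos\frac s2$, for which $\cosh^2\frac\beta2=2-w^2$, formula \eqref{row} gives
\begin{align*}
\|\xi^*\|_2^2&=\frac1\pi\int_0^\pi\frac{\tanh^2(\beta/2)}{\sinh\beta}\,ds=\frac1\pi\int_0^1\frac{dw}{(2-w^2)^{3/2}}=\frac1{2\pi},\\
\xi^*(0,0)&=\frac1\pi\int_0^\pi\sin^2\tfrac s2\,\bigl(1-\tanh\tfrac\beta2\bigr)\,ds=\frac12-\frac2\pi\int_0^1\frac{1-w^2}{\sqrt{2-w^2}}\,dw=\frac12-\frac1\pi.
\end{align*}
So $|\xi^*|=\frac12-\frac1\pi$ at the four points of $\supp v^*$. Using $h(t)\le2\pi^2t^2$ at all other points,
\[
\gamma\le4(1+\cos2)+\pi-2(\pi-2)^2=2.8705\ldots.\qedhere
\]
\end{proof}

\section{Minimization among functions harmonic modulo 1}\label{minimizer}

The following inequality reduces lower bounds for the energy to linear estimates.

\begin{lemma}\label{tangent}
If $|t|\le\frac12$ and $|q|\le4.5$, then $h(t)\ge qt-q^2/75$.
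\end{lemma}

\begin{proof}
We may assume $q,t\ge0$. The minimum of $h(t)-4.5t$ on $[0,\frac12]$ occurs either at $t=\frac12$, with value $-0.25$, or at $t=\frac1{2\pi}\arcsin\frac9{4\pi}$, with value $-0.2696\ldots$. Since $4.5^2/75=0.27$, this proves the case $q=4.5$. For $t\ge0.12$ the right side increases with $q\in[0,4.5]$, so the claim follows. In particular $h(0.12)\ge0.27$. For $t\le0.12$, monotonicity of $h(t)/t^2$ now gives $h(t)\ge\frac{75}4t^2\ge qt-q^2/75$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Reduce $\xi$ modulo $1$ so that $|\xi|\le\frac12$, and suppose that $\xi\ne0$ and $f(\xi)\le2.871$. By Lemma \ref{rows}, it is enough to show that $\xi$ is a translate of $\pm\xi^*$.

Since $\xi\in\ell^2$, the integer valued function $v=\Delta\xi$ is nonzero and has finite support. The quotient $\hat v/\lambda=\hat\xi$ is square integrable and $\lambda\asymp|\theta|^2$ near $0$, so the Taylor series of $\hat v$ has no constant or linear term. That is,
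\begin{equation}\label{moments}
\sum_xv_x=0,\qquad\sum_xv_x\,x=0.
\end{equation}

\emph{Step 1: $|v|\le1$.} If not, then after a translation and a change of sign $v_0\ge2$. Write $\xi_0=\frac12-\tau$ with $\tau\ge0$. Then $h(\xi_0)=2-h(\tau)$ and $-\sum_{y\sim0}\xi_y=v_0-2+4\tau$. Lemma \ref{tangent} with $q=-4.5$ at the four neighbors of $0$ gives
\[
f(\xi)\ge0.92+4.5(v_0-2)+18\tau-h(\tau).
\]
The function $18\tau-h(\tau)$ increases from $0$ and exceeds $1.957$ at $\tau=\frac18$. Hence $v_0=2$ and $\tau<\frac18$. By convexity, $h(\tau)\le8h(\frac18)\tau\le2.4\tau$.

For $y\sim0$, put $s_y=-1$ if $v_y<0$ and $s_y=1$ otherwise. Let $j$ be the number of negative signs, and define
\[
\phi=\frac{7-2j}5\,\e_0+\frac45\sum_{y\sim0}s_y\e_y,\qquad q=\Delta\phi.
\]
Then $\langle q,\xi\rangle=\langle\phi,v\rangle\ge\frac25(7-2j)+\frac45j=2.8$ and $q_0=2.4$. Therefore
\[
\sum_{x\ne0}q_x\xi_x\ge1.6+2.4\tau.
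\]
At a neighbor $y$ of $0$, $5q_y$ equals $9+2j$ if $s_y=1$, and $2j-23$ if $s_y=-1$. At the four axis points at distance two, $5q=\pm4$. At the four diagonal points $5q\in\{0,\pm8\}$, and at least two of these values vanish unless $j\in\{0,4\}$. Elsewhere $q=0$. So $|q|\le4.2$, and for $j=0,\dots,4$ the sum $\sum_{x\ne0}(5q_x)^2$ is at most $644$, $996$, $1252$, $1284$, $1220$ respectively. Thus $\sum_{x\ne0}q_x^2<52$. Applying Lemma \ref{tangent} at every $x\ne0$, we reach the contradiction
\[
f(\xi)\ge2-h(\tau)+1.6+2.4\tau-\tfrac{52}{75}>2.9.
\]

\emph{Step 2: $v$ has four nonzero entries.} Let $n=|\supp v|$. By \eqref{moments}, $n$ is even and at least $4$. Let $p$ be the number of lattice edges joining a $+1$ of $v$ to a $-1$, so that $\langle v,\Delta v\rangle\le4n+2p$. Put $\cD=\langle\xi,\Delta\xi\rangle=\langle v,\xi\rangle$. The Cauchy--Schwarz inequality gives $n^2=\langle v,\Delta\xi\rangle^2\le(4n+2p)\cD$. By Lemma \ref{tangent} with $q=4.5v_x$,
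\[
f(\xi)\ge4.5\,\cD-0.27n\ge\frac{9n^2}{8n+4p}-0.27n.
\]
If $\supp v$ meets $r$ rows and $c$ columns, then $rc\ge n$, and counting edges line by line gives $p\le2n-r-c$.

For $n\ge10$, the bound $p\le2n$ gives $f(\xi)\ge0.2925n>2.9$. For $n=8$ we have $p\le10$, so $f(\xi)>3.3$. For $n=6$ we have $p\le7$. Equality would make $v$ a $2\times3$ block of alternating signs, whose two long lines have sums $1$ and $-1$, contrary to \eqref{moments}. So $p\le6$, and $f(\xi)\ge2.88$. Only $n=4$ remains.

\emph{Step 3: the four points form a unit square.} By \eqref{moments}, $v=\e_a+\e_{a'}-\e_b-\e_{b'}$ for distinct points with $a+a'=b+b'$. If $p>2$, then $b-a$ and $b'-a$ are unit vectors, neither equal nor opposite. So $v$ is a translate of $\pm v^*$, and we are done by injectivity of $\Delta$.

Suppose that $p\le2$, and put $\zeta=\xi-v/5$. The function $\Delta\zeta=v-\Delta v/5$ equals $\pm\frac15$ at the site just above a highest point of $\supp v$, and likewise in the other three directions. Hence
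\[
\frac18\cdot\frac4{25}\le\frac18\|\Delta\zeta\|_2^2\le\langle\zeta,\Delta\zeta\rangle=\cD-\frac85+\frac{\langle v,\Delta v\rangle}{25}\le\cD-\frac45,
\]
so $\cD\ge0.82$. The reflection $x\mapsto a+a'-x$ preserves $v$, and therefore $\xi$. Thus $\cD=2\xi_a-2\xi_b$, and the numbers $\alpha=|\xi_a|$ and $\alpha'=|\xi_b|$ in $[0,\frac12]$ have sum at least $0.41$. We get the contradiction
\begin{align*}
f(\xi)\ge2h(\alpha)+2h(\alpha')&=4-4\cos\pi(\alpha+\alpha')\cos\pi(\alpha-\alpha')\\
&\ge4-4\cos(0.41\pi)>2.88.\qedhere
\end{align*}
\end{proof}

\section{Stabilization on $\zed^2$}\label{stabilization}

In \emph{parallel toppling}, all unstable sites topple once in each round. Let $u^n$ count the topplings in the first $n$ rounds, and put $\sigma^n=\sigma-\Delta u^n$. If $w:\zed^2\to\zed_{\ge0}$ satisfies $\sigma-\Delta w\le3$, then $u^n\le w$ for all $n$. Indeed, if $u^n\le w$ with equality at $x$, then $\sigma^n(x)\le\sigma(x)-\Delta w(x)\le3$, so $x$ does not topple in the next round. In this case each $\sigma^n(x)$ is eventually constant, with a value $\sigma^\infty(x)\in\{0,1,2,3\}$.

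\begin{proof}[Proof of Theorem \ref{density}]
A function $w$ that works for $\sigma$ also works for $\min(\sigma,K)$. By monotone convergence we may therefore assume that $\sigma\le K$ for some $K\ge7$. Then $0\le\sigma^n\le K$ for all $n$.

Put $\epsilon=3-\E[\sigma(0)]$. By translation invariance, a round of toppling does not change the expected height. So bounded convergence gives $\E[3-\sigma^\infty(0)]=\epsilon\ge0$ and
\begin{equation}\label{meansquare}
V_n:=\E[(3-\sigma^n(0))^2]\longrightarrow\E[(3-\sigma^\infty(0))^2]\le3\epsilon.
\end{equation}

Now fix $n$, and run $n$ rounds from i.i.d.~heights with the same law on $\bT_m$, with no sink. The height $\sigma^n(x)$ depends only on the initial heights in $B_n(x)$, so for $m>2n+1$ it has the same law as on $\zed^2$. Since $\Delta\xi^m$ is integer valued and $\xi^m$ has sum zero,
\[
\langle\sigma,\xi^m\rangle\equiv Z:=\langle\sigma^n-3,\xi^m\rangle\pmod1.
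\]
Average over translations and apply Parseval's identity with $|\widehat{\xi^m}|\le\frac12$. This gives
\[
\E[Z^2]=\frac1{m^2}\,\E\sum_{y\in\bT_m}\langle\sigma^n-3,\xi^m(\cdot-y)\rangle^2\le\frac1{4m^2}\,\E\|\sigma^n-3\|_2^2=\frac{V_n}4.
\]
Let $Y=X-X'$, so that $|\E[e(tX)]|^2=1-\E[h(tY)]$. By independence of the initial heights,
\[
1-\frac{\pi^2}2V_n\le\E[\cos2\pi Z]\le\prod_{x\in\bT_m}\bigl|\E[e(\xi^m_xX)]\bigr|\le\exp\Bigl(-\tfrac12\E[f(Y\xi^m)]\Bigr).
\]
Let $m\to\infty$ using Lemma \ref{periodic}, and then $n\to\infty$ using \eqref{meansquare}. By Lemma \ref{rows}, there is an absolute constant $c>0$ with
\[
\frac{3\pi^2}2\,\epsilon\ge1-\exp\Bigl(-\tfrac12\E[f(Y\xi^*)]\Bigr)\ge1-e^{-c\,\E|Y|}.
\]
Finally $\E|Y|\le2\E[X]\le6$, so the right side is at least $\frac16(1-e^{-6c})\,\E|Y|$.
\end{proof}

\section{The sandpile group}\label{group}

Let $\Delta'$ be the Laplacian of $\bT_m$ with the row and column of the sink removed, and let $\sG_m=\zed^{\bT_m\setminus\{0\}}/\Delta'\zed^{\bT_m\setminus\{0\}}$. We use two standard facts \cite{D90}, \cite[Sections 2 and 4]{HLMPPW}.
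\begin{enumerate}
\item Every class in $\sG_m$ contains exactly one recurrent state.
\item A stable state $\sigma$ is recurrent if every nonempty set $F$ of non-sink sites contains a site $x$ with at most $\sigma(x)$ neighbors in $F$.
\end{enumerate}
Write $\sigma_N$ for the state of the chain after $N$ steps, and $X_1,X_2,\dots$ for the sites where the grains are dropped.

\begin{proposition}\label{hitting}
If $N\ge\frac13m^2\log m$, then $\Prob(\sigma_N\notin\sR_m)\ll1/m$, uniformly in $\sigma_0\in\sS_m$.
\end{proposition}

\begin{proof}
Suppose that every non-sink site has toppled by time $N$. Given $F$, take the site of $F$ whose last toppling came first. It has since received a grain from each of its neighbors in $F$. So $\sigma_N$ is recurrent by (2).

It remains to show that a given $x\ne0$ fails to topple with probability $O(m^{-3})$. Let $u(y)$ count the topplings at $y$, and $a(y)$ the grains dropped there. Stability of $\sigma_N$ gives the familiar bound (see, e.g., \cite[Proposition 2.2]{L26})
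\[
a(y)+\sum_{z\sim y}u(z)\le4u(y)+3\qquad(y\ne0).
\]
Choose consecutive sites $x=x_1,\dots,x_{18}$ on a row or column that avoids the sink. If $u(x)=0$, induction gives $u(x_i)<4^{i-1}$ and $a(x_i)<4^i$. The total number $A$ of grains dropped on these sites is then less than $L=4^{19}$. Since $A$ is binomial with parameters $N$ and $18/m^2$,
\[
\Prob(A<L)\le2^L\,\E[2^{-A}]=2^L(1-9/m^2)^N\le2^Lm^{-3}.\qedhere
\]
\end{proof}

\subsection{Random walk and frequencies}
Toppling does not change the class of a configuration. So from any stable start, the class of $\sigma_N$ is a random walk on $\sG_m$ whose steps are the classes of the $\e_{X_i}$, with the zero step when $X_i=0$.

The characters of $\sG_m$ are the maps $\sigma\mapsto e(\sum_{x\ne0}\sigma_x\xi_x)$, where $\xi:\bT_m\to\bR/\zed$ satisfies $\xi_0=0$ and $\Delta\xi=0$ away from the sink. Since $\Delta\xi$ has sum zero, it also vanishes at the sink. We call such a $\xi$ a \emph{frequency}. As in \cite{JLP}, the corresponding eigenvalue of the walk is
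\[
\hat\mu(\xi)=\frac1{m^2}\sum_{x\in\bT_m}e(\xi_x),
\]
and $\gap_m=1-\max_{\xi\ne0}|\hat\mu(\xi)|$.

Following \cite{HJL}, choose $\omega\in\bR$ with $\hat\mu(\xi)=e(\omega)|\hat\mu(\xi)|$, and lift $\xi-\omega$ to a function $\eta:\bT_m\to(-\frac12,\frac12]$. Then
\begin{equation}\label{energy}
|\hat\mu(\xi)|=1-f(\eta)/m^2.
\end{equation}
The \emph{prevector} $v=\Delta\eta$ takes values in $\{-4,\dots,4\}$. It determines $\eta$ up to a constant, and hence determines $\xi$. In particular $v\ne0$ when $\xi\ne0$.

\section{Spectral estimates}\label{spectral}

\begin{lemma}\label{local}
For every $\delta>0$ there is an $R$ such that the following holds. If $\eta:\zed^2\to[-\frac12,\frac12]$ is harmonic modulo $1$ and $\Delta\eta(y)\ne0$, then
\[
\sum_{x\in B_R(y)}h(\eta_x)>\gamma-\delta.
\]
The same is true on $\bT_m$ for $m>2R$.
\end{lemma}

\begin{proof}
Take $y=0$. The conditions $\Delta\eta(x)\in\zed$ and $|\Delta\eta(0)|\ge1$ are closed, so the functions in question form a compact subset of $[-\frac12,\frac12]^{\zed^2}$. The sets $\{\eta:\sum_{B_R(0)}h(\eta_x)>\gamma-\delta\}$ are open and increase with $R$. By Theorem \ref{extremal} they cover this compact set, so one of them contains it. A function on $\bT_m$ lifts to a periodic function on $\zed^2$, which gives the last claim.
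\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Lemma \ref{local} and \eqref{energy} give $m^2\gap_m\ge\gamma-\delta$ for every $\delta>0$ and all large $m$. Conversely, $\xi^m-\xi^m_0$ reduces modulo $1$ to a frequency whose eigenvalue has modulus $\rho<1$. So $m^2\gap_m\le\gamma+o(1)$ by \eqref{rho}.
\end{proof}

\begin{proposition}\label{sum}
If $N=\lfloor(1+\epsilon)t_m\rfloor$ with $\epsilon>0$ fixed, then $\sum_{\xi\ne0}|\hat\mu(\xi)|^{2N}\to0$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $(1+\epsilon)(\gamma-\delta)>\gamma$, and take $R$ from Lemma \ref{local}. For each frequency $\xi\ne0$, choose a maximal subset $S$ of $\supp v$ whose points are at mutual distance more than $2R$. Let $k=|S|\ge1$. The balls $B_R(y)$, $y\in S$, are disjoint, so $f(\eta)\ge k(\gamma-\delta)$. By maximality, the balls $B_{2R}(y)$, $y\in S$, cover $\supp v$. Hence at most $(Cm^2)^k$ frequencies give a set of size $k$, where $C=9^{|B_{2R}(0)|}$. By \eqref{energy},
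\[
\sum_{\xi\ne0}|\hat\mu(\xi)|^{2N}\le\sum_{k\ge1}\Bigl(Cm^2e^{-2N(\gamma-\delta)/m^2}\Bigr)^k.
\]
The ratio of this geometric series is $O(m^{2-2(1+\epsilon)(\gamma-\delta)/\gamma})$, which tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{cutoff}}\label{mixing}

\subsection{Proof of the lower bound}
Let $N=\lceil(1-\epsilon)t_m\rceil$. We first bound the correlations between translates of $\xi^m$. Put $g=e(\xi^m)-\rho$, which has sum zero, and $\kappa(z)=\sum_xg_{x+z}\overline{g_x}$. Then
\[
r(z):=\frac1{m^2}\sum_xe(\xi^m_{x+z}-\xi^m_x)=\rho^2+\frac{\kappa(z)}{m^2}.
\]
We have $\hat g(0)=0$. For $\theta\ne0$, the inequality $|e(t)-1-2\pi it|\le2\pi^2t^2$ gives
\[
|\hat g(\theta)|\le2\pi|\widehat{\xi^m}(\theta)|+2\pi^2\|\xi^m\|_2^2\ll1.
\]
By Parseval's identity, $\sum_z|\kappa(z)|^2=m^{-2}\sum_\theta|\hat g(\theta)|^4\ll1$. The set $\sB=\{z:|\kappa(z)|>(\log m)^{-2}\}$ therefore has $O(\log^4m)$ elements. By \eqref{rho}, uniformly for $z\notin\sB$,
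\begin{equation}\label{correlation}
|r(z)|<1\qquad\text{and}\qquad|r(z)|^N\le(1+o(1))\rho^{2N}.
\end{equation}

Fix any $\sigma_0\in\sS_m$. For $y\in\bT_m$, let $\chi_y$ be the character with frequency $x\mapsto\xi^m_{x-y}-\xi^m_{-y}$. A step of the chain multiplies $\chi_y$ by $e(\xi^m_{X_i-y}-\xi^m_{-y})$. So there are deterministic constants $w_y$ of modulus $1$ such that the function $F=\sum_yw_y\chi_y$ on $\sS_m$ satisfies
\[
F(\sigma_N)=\sum_{y\in\bT_m}\prod_{i=1}^Ne(\xi^m_{X_i-y}).
\]
Its mean is $M=m^2\rho^N$, and $M^2=m^{2+2\epsilon+o(1)}$ by \eqref{rho}. In particular $m^2|\sB|=o(M^2)$. By \eqref{correlation} and the trivial bound $|r|\le1$ on $\sB$,
\[
\E|F(\sigma_N)|^2=m^2\sum_zr(z)^N\le m^2|\sB|+(1+o(1))M^2=(1+o(1))M^2.
\]
Thus $F(\sigma_N)/M\to1$ in probability.

Under $\bU_{\sR_m}$, distinct characters are orthogonal. If $\chi_y=\chi_{y'}$ then $|r(y'-y)|=1$, so $y'-y\in\sB$ by \eqref{correlation}. Hence the mean of $|F|^2$ under $\bU_{\sR_m}$ is at most $m^2|\sB|=o(M^2)$. By Chebyshev's inequality, the event $\{|F|>M/2\}$ has probability $1-o(1)$ for the chain and $o(1)$ under $\bU_{\sR_m}$. None of these estimates depends on $\sigma_0$. \qed

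\subsection{Proof of the upper bound}
Let $N=\lfloor(1+\epsilon)t_m\rfloor$, and let $\tilde\sigma_N$ be the recurrent state in the class of $\sigma_N$. By the Cauchy--Schwarz inequality and Parseval's identity on $\sG_m$, the law of $\tilde\sigma_N$ is within $\frac12(\sum_{\xi\ne0}|\hat\mu(\xi)|^{2N})^{1/2}$ of uniform in total variation. Since $\sigma_N=\tilde\sigma_N$ whenever $\sigma_N$ is recurrent,
\[
\bigl\|P_m^N\delta_{\sigma_0}-\bU_{\sR_m}\bigr\|_{\TV}\le\Prob(\sigma_N\notin\sR_m)+\frac12\Bigl(\sum_{\xi\ne0}|\hat\mu(\xi)|^{2N}\Bigr)^{1/2}.
\]
As $\gamma<3$, Proposition \ref{hitting} applies, and the first term tends to $0$ uniformly in $\sigma_0$. The second tends to $0$ by Proposition \ref{sum}. \qed

\end{document}
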